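# Genus-3 curves with prescribed reduction at every prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which collections of local reductions come from a single curve over a number field. We solve this problem for the 4-dimensional stratum of bielliptic curves in the coarse moduli space $M_3$. Curves given at finitely many places can be approximated by a global point with potentially good reduction everywhere else if and only if one quadratic condition holds. In particular, the $\mathbb Z$-points of $M_3$ are Zariski dense in this stratum. We also show that the two larger strata of $M_3$, and all strata of dimension at least 6 in any genus, are of log general type. The Lang–Vojta conjecture therefore rules out such a result for them.

## 1 Introduction

Let $K$ be a number field, $S$ a finite set of finite places of $K$, and $g\ge2$. By Faltings [Fa], only finitely many curves of genus $g$ over $K$ have good reduction outside $S$. By Fontaine [Fo] and Abrashkin, there are none if $K=\mathbb Q$ and $S=\emptyset$. The invariants of a curve, however, only detect *potentially* good reduction. Curves with potentially good reduction outside $S$ give $S$-integral points of the coarse moduli scheme $M_g$, and the two theorems do not apply to these points.

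In genus 1 the coarse moduli scheme is the $j$-line. By the Chinese remainder theorem one can prescribe $j$ to any precision at the places of $S$ and keep it integral elsewhere. Thus the stable reductions at different places are independent. In genus 2, Igusa [Ig] described $M_2$ explicitly, and Liu [Li] expressed the stable reduction in terms of the Igusa invariants.

For genus 3 there is by now a substantial local theory. Potentially good reduction of plane quartics is characterized in [LLLR]. Bouw, Coppola, Kılıçer, Kunzweiler, Lorenzo García and Somoza [BCK+] determine all reduction types in the 3-dimensional stratum of Ciani curves, which carry an action of $C_2\times C_2$. General quartics are studied in [BDDLL], [BDLL] and [SSW].

Our question is how the answers at different places fit together. Can one prescribe the reduction of a genus-3 curve at finitely many places without creating geometric bad reduction anywhere else? This is a problem of strong approximation on $M_3$ and its strata. We refer to [HT] for the general problem of density of integral points.

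Let $Z\subset M_3$ be the stratum of bielliptic curves, that is, of double covers of curves of genus 1. It has dimension 4 and contains the Ciani stratum. Its general member is a quartic
$$z^4+2q(x,y)z^2+f(x,y)=0,\tag{1}$$
to which we attach the square class $\delta=\operatorname{disc}(f)\operatorname{disc}(q^2-f)$. Our results are as follows.

* **A local–global principle (Theorem 10).** Suppose that $S$ contains the places above 6. Bielliptic curves given over the fields $K_v$, $v\in S$, can be approximated by one with potentially good reduction outside $S$ if and only if their classes $\delta_v$ come from an element of $K^*$ of even valuation outside $S$. If this fails, one additional bad place suffices (Corollary 11).
* **Density over $\mathbb Z$ (Corollary 12).** For every finite set $S$ of primes, including the empty set, the points of $Z(\mathbb Q)$ whose primes of geometric bad reduction are exactly those in $S$ are Zariski dense in $Z$.
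* **Larger strata (Theorem 17).** The coarse space $M_3$ and its hyperelliptic stratum are of log general type. So is every stratum of dimension at least 6 of any $M_g$.

These results have two limitations. First, they concern points of the coarse moduli space: the curves we construct have field of moduli contained in $K$, and we do not claim that they have models over $K$. Second, although Theorem 17 is unconditional, the conclusion that $Z$ is the largest stratum of $M_3$ with dense integral points depends on the Lang–Vojta conjecture.

In Section 2 we describe a bielliptic curve by two cubics and translate good reduction into a condition on their roots. This description is in the spirit of the rationality proofs of Bardelli–Del Centina [BD] and Dolgachev [Do], and we claim no novelty for it over a field. Section 3 states the main results and Section 4 proves them. The main step, Proposition 15, constructs an elliptic curve and a cubic algebra with prescribed completions whose ramification matches at all other places. Section 5 treats the larger strata, following the method of Harris and Mumford [HM].

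### 1.1 Notation

| Symbol | Meaning |
|---|---|
| $K$ | a number field |
| $v$ | a finite place of $K$, and its normalized valuation |
| $K_v,\ \mathcal O_v$ | the completion at $v$ and its ring of integers |
| $M_g,\ \overline M_g$ | the coarse moduli schemes over $\mathbb Z$ of smooth and of stable curves |
| $Z$ | the bielliptic stratum of $M_{3,\mathbb Q}$ |
| $U,\ \mu$ | the variety of cubic pairs and its map to $Z$ (§2.1) |
| $\mathrm{Aff}$ | the group of maps $x\mapsto ax+b$ |
| $e_v$ | the order of the inertia group of a cubic (§2.3) |
| $\delta(A,B)$ | the square class of a cubic pair (§3.1) |

All places are finite unless stated otherwise. As in [BCK+], *geometric bad reduction* means the absence of potentially good reduction.

## 2 Bielliptic curves and pairs of cubics

### 2.1 The set-up

Let $F$ be a field of characteristic 0. A *bielliptic curve* is a smooth projective curve $Y$ of genus 3 with an involution $\sigma$ such that $Y/\sigma$ has genus 1. A *triple* over $F$ is a Galois-stable set of three points of $\mathbb P^1(\overline F)$. We identify a separable cubic with its triple of roots. A triple has an étale $F$-algebra of degree 3, and hence a discriminant in $F^*/F^{*2}$.

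**Definition 1.** A *cubic pair* over $F$ is a pair $(A,B)$, where $A\in F[x]$ is a monic separable cubic and $B$ is a triple over $F$. We write $j(A)$ for the $j$-invariant of $y^2=A(x)$.

The triples $A$ and $B$ may meet, and $B$ may contain $\infty$. Cubic pairs form an open subvariety $U\subset\mathbb A^3\times\mathbb P^3$, on which $\mathrm{Aff}$ acts by moving both triples.

**Proposition 2.** *Over $\overline F$, isomorphism classes of bielliptic curves correspond bijectively to $\mathrm{Aff}$-orbits of cubic pairs. A bielliptic curve defined over $F$ corresponds to a pair defined over $F$. The correspondence gives a surjective morphism $\mu:U\to Z$ over $\mathbb Q$.*

*Proof.* Over $\overline F$, giving $(Y,\sigma)$ amounts to giving a curve $E$ of genus 1, a reduced divisor $D=P_1+\dots+P_4$, and a line bundle $\eta$ with $\eta^2\simeq\mathcal O(D)$. Write $E'=\operatorname{Pic}^0(E)$ as $y^2=A(x)$.

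The six classes $P_i+P_j-\eta$ are $\pm Q_1,\pm Q_2,\pm Q_3$, where $Q_i=P_i+P_4-\eta$. For $\{i,j,k\}=\{1,2,3\}$ we have
$$Q_i-Q_j=P_i-P_j,\qquad Q_i+Q_j=P_4-P_k.\tag{2}$$
Hence the three points $x(Q_i)$ are distinct. They form the triple $B$. If $(Y,\sigma)$ is defined over $F$, then so are $E'$ and $B$.

Conversely, given $(A,B)$, choose points $Q_i$ of $E':y^2=A(x)$ above the points of $B$, and put
$$E=E',\quad P_4=0,\quad P_k=-Q_i-Q_j,\quad \eta=\mathcal O\big([0]+[-Q_1-Q_2-Q_3]\big).\tag{3}$$
This inverts the construction when the points are numbered. Renumbering the $P_i$ produces all permutations of the $Q_i$ and all changes of an even number of signs. The automorphism $-1$ changes all three signs. So the isomorphism class of $(E,\eta,D)$ does not depend on the choices. Isomorphisms between curves $y^2=A(x)$ correspond, up to sign, to affine maps between the cubics. This proves the bijection.

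The formulas (3) make sense over the variety $\widetilde U$ of tuples $(A,Q_1,Q_2,Q_3)$ with $Q_i\ne\pm Q_j$ for $i\neq j$. Locally on $\widetilde U$ they define a family of double covers, and so they give a morphism $\widetilde U\to M_3$. It is invariant under $\{\pm1\}^3\rtimes S_3$ and descends to the quotient, which is $U$. ∎

*Remark 3.* A nontrivial element of $\mathrm{Aff}$ fixing $(A,B)$ gives an automorphism of $Y$ outside $\langle\sigma\rangle$. Since $H^1(F,\mathrm{Aff})$ is trivial, every point of $Z(F)$ whose automorphism group has order 2 comes from a cubic pair over $F$, unique up to $\mathrm{Aff}(F)$. On this dense open part of $Z$, it therefore makes no difference whether we work with cubic pairs or with moduli points.

### 2.2 Good reduction

Fix a place $v$. A point of $M_3(K_v)$ extends to a point of $\overline M_3(\mathcal O_v)$, whose reduction is the moduli point of the stable reduction. Hence the stable reduction of $\mu(A,B)$ is a locally constant function on $U(K_v)$. In particular, approximating a cubic pair prescribes its reduction type.

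A *coordinate* is an isomorphism $\xi:\mathbb P^1\to\mathbb P^1$ over $\overline K_v$. It *separates* a triple if its three values on the triple have distinct reductions. Two coordinates separating the same triple differ by an element of $\mathrm{PGL}_2(\mathcal O_{\overline K_v})$.

**Definition 4.** Two triples are *concentric* at $v$ if some coordinate separates both.

In that case every coordinate separating one of them separates the other. Being concentric is thus an equivalence relation, and it is preserved by $\mathrm{PGL}_2(\overline K_v)$.

**Proposition 5.** *Let $v\nmid2$ and $(A,B)\in U(K_v)$. Then $\mu(A,B)$ has potentially good reduction if and only if $j(A)$ is integral and $A$ and $B$ are concentric.*

*Proof.* We may extend $K_v$ freely. Suppose that $j(A)$ is integral. Then there is an affine coordinate $\xi$ in which the roots of $A$ are integral with distinct reductions, and $\xi$ is the $x$-coordinate of a smooth Weierstrass model of $E'$. The triples are concentric if and only if $\xi$ separates $B$. This means that no $Q_i\pm Q_j$ with $i\neq j$ reduces to zero. By (2), it is equivalent to the $P_i$ having distinct reductions.

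If this holds, then (3) defines a double cover of the smooth model, branched along four disjoint sections. As $v\nmid 2$, this cover is smooth.

Conversely, suppose that $Y$ has a smooth model. The involution $\sigma$ extends to it. Since 2 is invertible, the quotient is a smooth model of $E$ and the fixed locus is finite étale. Hence $j(A)$ is integral and the $P_i$ have distinct reductions. ∎

### 2.3 The action of inertia

For a triple $T$ over $K_v$, or an étale $K_v$-algebra of degree 3, let $e_v(T)$ be the order of the image of the inertia group in $S_3$. If $v\nmid2$, then
$$e_v(T)\text{ is even}\iff v(\operatorname{disc}T)\text{ is odd}.\tag{4}$$
If $v\nmid6$, then $e_v(T)\in\{1,2,3\}$.

We will use the following fact several times: two triples over a field $F$ with isomorphic algebras lie in the same $\mathrm{GL}_2(F)$-orbit. Indeed, the unique Möbius transformation extending a Galois-equivariant bijection is defined over $F$.

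**Lemma 6.** *Concentric triples over $K_v$ have the same $e_v$.*

*Proof.* Let $\xi$ separate both triples, and let $\tau$ be an element of the inertia group. The conjugate coordinate $\tau(\xi)$ also separates them, so $\tau(\xi)=g_\tau\circ\xi$ with $g_\tau\in\mathrm{PGL}_2(\mathcal O_{\overline K_v})$. For every point $t$, the value $g_\tau(\xi(\tau t))=\tau(\xi(t))$ has the same reduction as $\xi(t)$.

A Möbius transformation with three fixed points is trivial. So $\tau$ acts trivially on either triple if and only if the reduction of $g_\tau$ is trivial. The two actions therefore have the same kernel. ∎

For a triple $T$ over $K_v$, put
$$G_v(T)=\{g\in\mathrm{GL}_2(K_v): gT\text{ is concentric with }T\}.$$
This is an open subgroup. It contains $\mathrm{GL}_2(\mathcal O_v)$ if the standard coordinate $x$ separates $T$.

**Lemma 7.** *Let $v\nmid6$, and let $T,T'$ be triples over $K_v$.*

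1. *If $e_v(T)=e_v(T')$, then $gT'$ is concentric with $T$ for some $g\in\mathrm{GL}_2(K_v)$.*
2. *The group $\det G_v(T)$ contains $\mathcal O_v^*$. It equals $K_v^*$ if $e_v(T)=2$.*

*Proof.* According as $e_v=1$, $2$ or $3$, the algebra of a triple is defined by a monic integral cubic with unit discriminant, by $x(x^2-\pi)$, or by $x^3-\pi$. Here $\pi$ is a suitable uniformizer. We may move the triple to the roots of this polynomial. It is then separated by $x$, by $x/\pi^{1/2}$, or by $x/\pi^{1/3}$. Changing $\pi$ multiplies these coordinates by units, which proves (1).

In these normal forms, $G_v(T)$ contains $x\mapsto ux$ for every unit $u$. If $e_v(T)=2$, it also contains $x\mapsto\pi/x$. This proves (2). ∎

We will work with the cubics
$$F_{N,X}=x^3-3Nx+2NX,\qquad \operatorname{disc}F_{N,X}=108N^2(N-X^2).\tag{5}$$
For $J\ne0,1$ we put $A_J=F_{J(J-1),\,J-1}$. Then
$$j(A_J)=1728J,\qquad\operatorname{disc}A_J=108J^2(J-1)^3.\tag{6}$$

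Every monic cubic over $F$ with $j$-invariant $1728J$ lies in the $\mathrm{Aff}(F)$-orbit of $A_J$. To see this, translate it to the form $x^3+ax+b$, and scale so that $b/a$ agrees with the same ratio for $A_J$.

**Lemma 8.** *Let $v\nmid6$, and let $N,X\in\mathcal O_v$ be such that $F_{N,X}$ is separable. Assume that $v(X)=0$ or $v(X)\ge v(N)$. Then*
$$e_v(F_{N,X})=3\iff v(X)=0\text{ and }3\nmid v(N).$$
*In particular, for integral $J$ we have $e_v(A_J)=3$ if and only if $3\nmid v(J)$.*

*Proof.* If $v(N)=0$, the reduction of $F_{N,X}$ is not a cube. It thus has a simple root, and inertia fixes the corresponding root of $F_{N,X}$.

If $0<v(N)\le v(X)$, the Newton polygon shows that $F_{N,X}$ has a root in $K_v$.

If $v(X)=0<v(N)$, all roots have valuation $v(N)/3$. If this is not an integer, then $e_v=3$. If it is an integer, scaling $x$ gives a polynomial with reduction $x^3+c$, where $c\ne0$, and then $e_v=1$. ∎

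## 3 The bielliptic stratum

### 3.1 The invariant $\delta$

For a cubic pair over $F$ we set
$$\delta(A,B)=\operatorname{disc}(A)\operatorname{disc}(B)\in F^*/F^{*2}.$$
This class is invariant under $\mathrm{Aff}(F)$, and it is locally constant if $F=K_v$.

Suppose that the pair comes from a bielliptic curve over $F$. Then Galois acts on $A$ as on the points of order 2 of $E'$. It acts on $B$ as on the three partitions of $D$ into two pairs. For the quartic (1) with $\sigma(z)=-z$, the curve $E$ is $w^2=q^2-f$ and $D$ is the zero scheme of $f$. A binary quartic has the same discriminant as its resolvent cubic, so
$$\delta=\operatorname{disc}(f)\operatorname{disc}(q^2-f).\tag{7}$$

**Proposition 9.** *If $v\nmid2$ and $(A,B)\in U(K_v)$ is such that $\mu(A,B)$ has potentially good reduction, then $v(\delta(A,B))$ is even.*

*Proof.* Combine Proposition 5, Lemma 6 and (4). ∎

### 3.2 Main results

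Proposition 9 links the behavior of a global curve at different places. Our main theorem says that there is no other link.

**Theorem 10.** *Let $S$ be a finite set of places of $K$ containing those above 6. For $v\in S$, let $(A_v,B_v)\in U(K_v)$. The following statements are equivalent.*

*(i) There are pairs $(A,B)\in U(K)$, arbitrarily close to $(A_v,B_v)$ for all $v\in S$, such that $\mu(A,B)$ has potentially good reduction at every place outside $S$.*

*(ii) There is a $\delta\in K^*$ that has even valuation at every place outside $S$ and lies in the class $\delta(A_v,B_v)$ for every $v\in S$.*

**Corollary 11.** *Let $S$ be any finite set of places, and let $(A_v,B_v)\in U(K_v)$ for $v\in S$.*

*(a) If every $\delta(A_v,B_v)$ is trivial, then statement (i) holds.*

*(b) In general, there is a place $\mathfrak q\notin S$ such that the given pairs can be approximated by global pairs with potentially good reduction outside $S\cup\{\mathfrak q\}$.*

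**Corollary 12.** *Let $S$ be a finite set of primes. The points of $Z(\mathbb Q)$ with geometric bad reduction exactly at $S$ are Zariski dense in $Z$. In particular, the Zariski closure of $M_3(\mathbb Z)$ contains $Z$.*

*Example 13.* Let $p\equiv1\pmod 8$, and take a cubic pair over $\mathbb Q_p$ with potentially good reduction. It can be approximated by pairs over $\mathbb Q$ with potentially good reduction everywhere if and only if its class $\delta$ is trivial.

Sufficiency is Corollary 11(a). For necessity, Proposition 9 forces the global class to be $\pm1$ or $\pm2$, and these are squares in $\mathbb Q_p$. For instance, the pair $A=x^3-x$, $B=x^3-3x$ has potentially good reduction at 17 but admits no such 17-adic approximation.

*Remark 14.* Theorem 10 applies to local Ciani curves of each of the 13 reduction types found in [BCK+]. In general, however, the global curve cannot be taken in the Ciani stratum.

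To see this, use the invariants of [BCK+, §3]. The two criteria for potentially good reduction in [BCK+, §3.2] show that $I_6^2/(I_3I_3''^{\,3})$ is a unit at every odd place of potentially good reduction. For a Ciani quartic as in (i), it is therefore an $S$-unit. For $K=\mathbb Q$ the $S$-units are discrete in $\prod_{p\in S}\mathbb Q_p^*$, so most local data cannot be approximated within that stratum.

## 4 Proofs of main results

We use two classical theorems.

* *Dirichlet's theorem for ray classes.* Let $\Sigma$ be a finite set of places, and let $m_v\in K_v^*$ for $v\in\Sigma$. Then there is a totally positive $m\in K^*$, arbitrarily close to all $m_v$, that is a uniformizer at one place $\mathfrak q\notin\Sigma$ and a unit outside $\Sigma\cup\{\mathfrak q\}$.
* *Strong approximation.* The field $K$ is dense in its ring $\mathbb A_f$ of finite adeles, and $\mathrm{SL}_2(K)$ is dense in $\mathrm{SL}_2(\mathbb A_f)$.

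### 4.1 Choosing the two cubic algebras

The cubic $A_J$ will be ramified at many places outside $S$, which we cannot control. By Lemma 6, the algebra of $B$ has to ramify in the same way at all of them. The next proposition achieves this.

**Proposition 15.** *Let $\Sigma$ be a finite set of places containing those above 6, and let $\delta\in K^*$ have even valuation outside $\Sigma$. For $v\in\Sigma$, let $J_v\in K_v\setminus\{0,1\}$, and let $L_v$ be an étale cubic $K_v$-algebra of discriminant $3\delta(J_v-1)$ modulo squares. Then there are $J\in K\setminus\{0,1\}$ and an étale cubic $K$-algebra $L$ with the following properties.*

1. *For $v\in\Sigma$, the element $J$ is as close as we wish to $J_v$, and $L\otimes K_v\simeq L_v$.*
2. *For $v\notin\Sigma$, the element $J$ is integral at $v$, and $e_v(L)=e_v(A_J)$.*

*Proof.* **Step 1: enlarging $\Sigma$.** Let $w\notin\Sigma$. Choose $J_w$ with $w(J_w)\in\{0,3\}$ and $w(J_w-1)=0$, and put
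$$L_w=K_w\times K_w[x]/\big(x^2-3\delta(J_w-1)\big).$$
Then $e_w(L_w)=1$. By Lemma 8 and (4), we also have $e_w(A_J)=1$ for all $J$ near $J_w$. So it suffices to prove the proposition after adding $w$ to $\Sigma$ with these data.

In this way we may assume that $\delta$ is a unit outside $\Sigma$. We may also assume that the Hilbert symbols satisfy
$$\prod_{v\in\Sigma}(\delta,J_v)_v=1.\tag{8}$$
Indeed, if the product is $-1$, then $\delta$ is not a square in $K$. We then add a place $w$ that is inert in $K(\sqrt\delta)$, with $w(J_w)=3$.

**Step 2: local normal form.** Let $v\in\Sigma$. A general element of trace zero in $L_v$ is a generator, and its characteristic polynomial has a nonzero linear term. This polynomial can thus be written as $F_{N_v,X_v}$.

By (5), the element $N_v-X_v^2$ equals $\delta(J_v-1)$ up to a square. Scaling the generator by $c$ multiplies it by $c^2$. So we may assume that
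$$N_v=X_v^2+\delta(J_v-1).\tag{9}$$
By Krasner's lemma, small changes of $(N_v,X_v)$ do not change the algebra. We may therefore also assume that $X_v^2\ne\delta$, while keeping (9). Put
$$m_v=(X_v^2-\delta)/J_v .$$
As $X_v^2-\delta$ is a norm from $K_v(\sqrt\delta)$, we have $(\delta,m_v)_v=(\delta,J_v)_v$.

**Step 3: the global construction.** Choose $m$ close to the $m_v$, and $\mathfrak q$, by Dirichlet's theorem. The symbol $(\delta,m)$ is trivial at the archimedean places and outside $\Sigma\cup\{\mathfrak q\}$. By (8) and Hilbert reciprocity it is trivial at $\mathfrak q$. Hence $\delta$ is a square modulo $\mathfrak q$.

Let $R$ be the ring of $\Sigma$-integers, and put $b=m+\delta\in R$. The element $m$ generates the prime $\mathfrak q$ of $R$, and $\delta$ is a unit. So $b$ is nonzero and coprime to $m$. By strong approximation there is an $X\in R$, close to $X_v$ for all $v\in\Sigma$, with
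$$X^2\equiv\delta\pmod m,\qquad X\equiv0\pmod b.\tag{10}$$
Define
$$J=\frac{X^2-\delta}{m}\in R,\qquad N=bJ=X^2+\delta(J-1),\qquad L=K[x]/(F_{N,X}).$$
For $v\in\Sigma$, the tuple $(J,N,X)$ is close to $(J_v,N_v,X_v)$. So $J\ne0,1$, the algebra $L$ is étale, and (1) follows from Krasner's lemma.

**Step 4: the places outside $\Sigma$.** Let $v\notin\Sigma$. The discriminant of $F_{N,X}$ is $108N^2\delta(J-1)$. By (4) and (6), we have $e_v(L)=2$ if and only if $e_v(A_J)=2$. It remains to compare the conditions $e_v=3$, which we do with Lemma 8.

Suppose that $v(X)=0$. Then $v(b)=0$ by (10), so $v(N)=v(J)$. Both $e_v(L)=3$ and $e_v(A_J)=3$ are then equivalent to $3\nmid v(J)$.

Suppose that $v(X)>0$. Then $mJ=X^2-\delta$ is a unit at $v$, so $v(J)=0$. By (10) we get $v(N)=v(b)\le v(X)$. Hence neither $e_v(L)$ nor $e_v(A_J)$ equals 3. This proves (2). ∎

### 4.2 Moving the second cubic into position

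*Proof of Theorem 10.* Assume (i). Take a sufficiently close approximation $(A,B)$, and let $\delta$ represent $\delta(A,B)$. Then (ii) follows from Proposition 9.

Now assume (ii). After a small perturbation, $j(A_v)\neq0,1728$ for all $v\in S$. The group $\mathrm{Aff}$ satisfies weak approximation and does not change $\mu$ or $\delta$. We may therefore assume that $A_v=A_{J_v}$. Let $L_v$ be the algebra of $B_v$. By (6), its discriminant is $3\delta(J_v-1)$ modulo squares.

**Auxiliary places.** There is a finite set $T$ of places, disjoint from $S$, with
$$\mathbb A_f^*=K^*\cdot\Big(\prod_{v\in S}K_v^{*2}\times\prod_{v\in T}K_v^*\times\prod_{v\notin S\cup T}\mathcal O_v^*\Big).\tag{11}$$
Indeed, for $T=\emptyset$ the right side has finite index, because the class group and the groups $K_v^*/K_v^{*2}$ are finite. By weak approximation, each coset has a representative with trivial components at $S$. We let $T$ be the set of places where one of these finitely many representatives is not a unit.

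For $v\in T$, choose a uniformizer $\pi_v$ and put
$$J_v=1+\pi_v,\qquad L_v=K_v\times K_v\big(\sqrt{3\delta\pi_v}\big).$$
Then $e_v(L_v)=2$, and $e_v(A_J)=2$ for all $J$ near $J_v$.

Apply Proposition 15 with $\Sigma=S\cup T$. Put $A=A_J$, and let $B_0$ be any triple over $K$ with algebra $L$. We obtain the following.

* For $v\in S$, the cubic $A$ is close to $A_v$, and $B_0$ has the same algebra over $K_v$ as $B_v$.
* For $v\notin S$, the invariant $j(A)$ is integral and $e_v(B_0)=e_v(A)$.
* For $v\in T$, we have $e_v(A)=2$.

**Local positions.** For $v\in S$, choose $g_v\in\mathrm{GL}_2(K_v)$ with $g_vB_0=B_v$. For $v\notin S$, use Lemma 7(1) to choose $g_v$ such that $g_vB_0$ is concentric with $A$.

For almost all $v$, the coordinate $x$ separates both $A$ and $B_0$. There we take $g_v=1$, and we have $G_v(A)\supset\mathrm{GL}_2(\mathcal O_v)$. Thus $g=(g_v)$ lies in $\mathrm{GL}_2(\mathbb A_f)$.

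We are free to multiply $g_v$ by a scalar for $v\in S$, and on the left by an element of $G_v(A)$ for $v\notin S$. By Lemma 7(2) and (11), we can do this in such a way that $\det g$ becomes an element $d\in K^*$. At almost all places we use matrices $\operatorname{diag}(u,1)$ with $u$ a unit, so $g$ remains adelic.

**Approximation.** Consider the matrices $(h_v)\in\mathrm{GL}_2(\mathbb A_f)$ of determinant $d$ such that $h_v$ is close to $g_v$ for $v\in S$, and $h_v\in G_v(A)g_v$ for $v\notin S$. They form a nonempty open subset of $\operatorname{diag}(d,1)\,\mathrm{SL}_2(\mathbb A_f)$. By strong approximation this subset contains a matrix $\gamma\in\mathrm{GL}_2(K)$.

Put $B=\gamma B_0$. Then $B$ is close to $B_v$ for $v\in S$, and concentric with $A$ at every $v\notin S$. By Proposition 5, the pair $(A,B)$ satisfies (i). ∎

### 4.3 The primes 2 and 3

For $p=2,3$ there is a cubic pair over $\mathbb Q_p$ with potentially good reduction and trivial $\delta$. For $p=3$, take $A=B=x^3-x$ and apply Proposition 5.

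For $p=2$, choose $\alpha\in\mathbb Q_2$ with $\alpha^2+\alpha+2=0$, and consider the Ciani quartic
$$x^4+y^4+z^4+3\alpha(x^2y^2+y^2z^2+z^2x^2)=0.$$
It is geometrically isomorphic to the Klein quartic $x^3y+y^3z+z^3x=0$ (see [El, §1]), which is smooth modulo 2. When we write it in the form (1), both $f$ and $q^2-f$ have the shape $ax^4+bx^2y^2+ay^4$. Such a form has the square discriminant $16a^2(b^2-4a^2)^2$. By (7), the class $\delta$ is trivial.

*Proof of Corollary 11.* Add to $S$ the missing places above 6, with the pairs just constructed. This is harmless, since potentially good reduction is an open condition. Part (a) now follows from Theorem 10 with $\delta=1$.

For (b), Dirichlet's theorem gives a $\delta\in K^*$ in the prescribed classes at $S$ that is a unit outside $S\cup\{\mathfrak q\}$. At $\mathfrak q$, prescribe the pair $A=x^3-x$, $B=(x-1)(x^2-\delta)$, whose class is $\delta$. Then apply Theorem 10 to $S\cup\{\mathfrak q\}$. ∎

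*Proof of Corollary 12.* For $p\in S$, take $A_p=B_p=x(x-1)(x-p^5)$. This pair has trivial $\delta$. Its $j$-invariant is not $p$-integral, and $E'$ is an isogeny factor of the Jacobian, so the curve has geometric bad reduction. At one odd prime $\ell\notin S$, take $A_\ell=B_\ell=x^3-x$.

Corollary 11(a) applies to these data, and also when the pair at $\ell$ is replaced by any nearby pair. Hence the $\ell$-adic closure of the set of global pairs with geometric bad reduction exactly at $S$ contains a nonempty open subset of $U(\mathbb Q_\ell)$. These pairs are therefore Zariski dense in $U$, and their images are Zariski dense in $Z$. ∎

## 5 The larger strata

In this section we work over $\mathbb C$. A *stratum* of $M_g$ is the closed locus of curves admitting a group action of a fixed topological type. We allow the trivial group. Let $G$ be the automorphism group of the general curve $Y$ of the stratum. The stratum has *type* $(h,n)$ if $Y/G$ has genus $h$ and $Y\to Y/G$ has $n$ branch points. Its dimension is then $3h-3+n$. The stratum $Z$ has type $(1,4)$.

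A variety is of *log general type* if the log canonical divisor of a normal crossings compactification of a resolution is big. The Lang–Vojta conjecture predicts that $S$-integral points on such a variety are never Zariski dense.

For the moduli stacks, positivity of the log canonical class is well known; see [ACG], and [CZ] for related statements on coarse spaces. This is not enough for our purpose, as Corollary 12 illustrates. We need pluricanonical forms without poles over the locus of smooth curves with extra automorphisms.

### 5.1 Ages

The *age* of a linear map of finite order with eigenvalues $e^{2\pi ir_k}$, $0\le r_k<1$, is $\sum r_k$. It is at least 1 if two entries in the list of eigenvalues are inverse to each other and different from 1. We use two results from [HM, §1].

* *The Reid–Tai criterion.* Let $\Gamma\subset\mathrm{GL}(V)$ be a finite group whose nontrivial elements all have age at least 1. Then every $\Gamma$-invariant pluricanonical form near $0\in V$ is regular on a resolution of $V/\Gamma$.
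* *Ages for smooth curves.* A nontrivial automorphism of a curve $C$ of genus at least 2 has age at least 1 on $H^0(C,\omega^2)$, with three exceptions. These are the hyperelliptic involution in genus 2, which acts trivially, and the bielliptic involutions in genus 2 and the hyperelliptic involution in genus 3, which act as reflections.

**Lemma 16.** *Assume that $3h-3+n\ge5$ and $(h,n)\ne(2,2),(3,0)$. Let $C$ be a smooth curve of genus $h$ and $D$ a reduced divisor of degree $n$. Then every nontrivial automorphism $\varphi$ of $(C,D)$ has age at least 1 on $W=H^0(C,\omega^2(D))$.*

*Proof.* **Case $h\ge2$.** There is an exact sequence
$$0\to H^0(\omega^2)\to W\to\omega|_D\to0.$$
So only the three exceptional involutions need attention. Each orbit of an involution on $D$ contributes one eigenvalue $-1$ to $\omega|_D$. If $h=2$, then $n\ge3$ and there are at least two orbits. If $h=3$, there is at least one orbit, and $H^0(\omega^2)$ contributes a second eigenvalue $-1$.

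**Case $h=1$.** Here $n\ge5$. Let $\varphi$ act on $H^0(\omega)$ by $\zeta$. Consider the exact sequence
$$0\to H^0(\omega^2)\to W\to\omega|_D\to H^1(\omega^2)\to0.$$
It shows that the eigenvalues on $W$ are $\zeta^2$ and the numbers $\zeta\rho$. Here $\rho$ runs through the eigenvalues of the permutation representation on $D$, with one eigenvalue 1 omitted. There are five possibilities.

* If $\zeta=1$, then $\varphi$ is a translation and acts freely. If its order is at least 3, two of the $\rho\ne1$ are inverse to each other. If its order is 2, the eigenvalue $-1$ occurs at least three times.
* If $\zeta=-1$, there are at least three orbits, so $-1$ occurs at least twice.
* If $\zeta$ has order 3, there are at least two orbits, so $\zeta$ and $\zeta^2$ both occur.
* If $\zeta$ has order 4, only four points of $C$ lie in orbits of length less than 4. So $\rho=\zeta$ occurs, and $-1$ occurs at least twice.
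* If $\zeta$ has order 6, only four points of $C$ lie in orbits of odd length. So $\rho=-1$ occurs, and we obtain both $\zeta^4$ and $\zeta^2$.

**Case $h=0$.** Here $n\ge8$. Write $\varphi(x)=\zeta x$, with $\zeta$ of order $m$. Let $P$ be the monic polynomial whose roots are the finite points of $D$. Then $W$ has the basis $x^i\,dx^2/P$ with $0\le i\le n-4$.

The eigenvalues are thus $n-3$ consecutive powers of $\zeta$. The exponents include $2,\dots,r-2$, where $r\ge6$ is the number of points of $D$ different from $0$ and $\infty$. Note that $m$ divides $r$. If $m\ge3$, we use $\zeta^2$ and $\zeta^{r-2}$. If $m=2$, at least two of the exponents are odd. ∎

### 5.2 The main theorem and its proof

**Theorem 17.** *Every stratum of $M_g$ of dimension at least 5 and of type different from $(2,2)$ is of log general type. This includes all strata of dimension at least 6, as well as $M_g$ and its hyperelliptic stratum for every $g\ge3$.*

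*Proof.* Let $M=M_{h,n}/S_n$. The normalization of a stratum of type $(h,n)$ is the quotient of the Teichmüller space $\mathcal T_{h,n}$ by a subgroup of finite index in the mapping class group [GH]. So it has a finite surjective morphism to $M$. Log pluricanonical forms pull back under such a morphism, and it suffices to treat $M$.

The stack $\overline{\mathcal M}=[\overline{\mathcal M}_{h,n}/S_n]$ is smooth and proper, and its boundary $\Delta$ has normal crossings. We have
$$K_{\overline{\mathcal M}}+\Delta=13\lambda-\Delta+\psi=\kappa_1+\lambda,$$
where $\kappa_1$ is ample and $\lambda$ is nef [ACG, Chapters XIII and XIV]. Choose a resolution of the coarse space of $\overline{\mathcal M}$ on which the preimage of the boundary is a normal crossings divisor. A section $s$ of $k(K_{\overline{\mathcal M}}+\Delta)$ defines a rational $k$-canonical form on this resolution.

Along a divisor lying over the boundary, $s$ has a pole of order at most $k$. To see this, choose a divisor above it on a smooth modification of a chart of the stack. There $s$ has at most logarithmic poles, since $\Delta$ has normal crossings. Having at most logarithmic poles is insensitive to ramified covers.

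Now assume that $(h,n)\ne(3,0)$. Near a point $(C,D)$, the space $M$ is the quotient of the dual of $H^0(\omega^2(D))$ by $\operatorname{Aut}(C,D)$. By Lemma 16 and the Reid–Tai criterion, $s$ is regular over $M$. Since $\kappa_1+\lambda$ is big, $M$ is of log general type.

Finally, let $(h,n)=(3,0)$. We use only those sections $s$ that vanish to order at least $k$ along the hyperelliptic divisor $H$. Its class is $9\lambda-\delta_0-3\delta_1$ (see [HM]), where $\delta_0,\delta_1$ are the boundary classes. Hence
$$K_{\overline{\mathcal M}}+\Delta-H=4\lambda+2\delta_1,$$
which is big. At non-hyperelliptic points the Reid–Tai criterion applies directly.

At a hyperelliptic point, let $V$ be the deformation space, $\Gamma$ the automorphism group, and $\iota\in\Gamma$ the hyperelliptic involution. The element $\iota$ is central and acts as a reflection. So $V/\iota$ is again a vector space with a linear action of $\Gamma/\iota$. The vanishing condition ensures that $s$ descends to a regular form on $V/\iota$.

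The representation $V/\iota$ contains $V^\iota$, which is the deformation space of the eight branch points. By Lemma 16 for $(h,n)=(0,8)$, all nontrivial elements of $\Gamma/\iota$ have age at least 1. So the Reid–Tai criterion applies here too. ∎

In genus 3, the only strata of dimension greater than 4 are $M_3$ and the hyperelliptic stratum. Under the Lang–Vojta conjecture, Theorem 10 and Corollary 12 therefore hold for no larger stratum of $M_3$.
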